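# Forward self-similar solutions of the 3D fractional Navier–Stokes equations for all $\frac12<\alpha\le1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the three-dimensional Navier–Stokes equations with dissipation $(-\Delta)^\alpha$, large self-similar solutions were known to exist for $\alpha>5/8$. Their regularity and decay were known for $\alpha\ge5/6$. We construct them for every $\alpha\in(1/2,1]$ and every homogeneous datum that is bounded on the sphere. For $\alpha<5/6$ the profile is smooth outside a compact set of zero $\mathcal H^{5-6\alpha}$ measure. It is smooth everywhere if $\alpha\ge 5/6-c(1+\|u_0\|_{L^\infty(\mathbb S^2)})^{-2}$, and for every $\alpha>1/2$ if the datum is axisymmetric without swirl. For Lipschitz data, its nonlinear part has the optimal decay $|x|^{1-4\alpha}$ in the whole range.

## 1. Introduction

Let $\frac12<\alpha\le1$, $\theta=2\alpha-1$ and $\Lambda=(-\Delta)^{1/2}$, and let $\mathbb P$ be the Leray projection. In $\mathbb R^3$ we consider
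$$\partial_tu+\Lambda^{2\alpha}u+\mathbb P\operatorname{div}(u\otimes u)=0,\qquad u(0)=u_0=|x|^{-\theta}\sigma(x/|x|),$$
where $\operatorname{div}u_0=0$ and $\sigma\in L^\infty(\mathbb S^2)$. Such data decay at infinity exactly when $\alpha>1/2$. Our convention is $\operatorname{div}(b\otimes w)=\partial_j(b_jw)$.

A self-similar solution $u(x,t)=t^{-\theta/2\alpha}U(x/t^{1/2\alpha})$ satisfies the generalized Leray equations
$$LU+\mathbb P\operatorname{div}(U\otimes U)=0,\qquad L=\Lambda^{2\alpha}-\tfrac1{2\alpha}(\theta+x\cdot\nabla).\tag{1}$$
We write $U_0=e^{-\Lambda^{2\alpha}}u_0$ and $V=U-U_0$.

### Known results for large data

Jia and Šverák [JS] proved existence for $\alpha=1$. Lai, Miao and Zheng [LMZ1] constructed weak solutions $V\in H^\alpha$ for Lipschitz $\sigma$ and $\alpha>5/8$. This threshold is the condition $U_0\cdot\nabla U_0\in L^2$.

In [LMZ2] they proved $\langle x\rangle^{1/2}V\in H^{1+\alpha}$ and $V=O(|x|^{2-4\alpha})$ for $\alpha>5/6$. They also proved $V=O(|x|^{-3})$ for $\alpha=1$ and $\sigma\in C^{1,1}$. Miao and Zheng [MZ] obtained smoothness and $V=O(|x|^{1-4\alpha})$ for $5/6\le\alpha\le1$ and $\sigma\in C^1$. For $\alpha=1$ and $\sigma\in C^{0,\gamma}$ with $\gamma<1$, Bradshaw and Phelps [BP] proved $V=O(|x|^{-2-\gamma})$.

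Below $5/6$ the space $H^\alpha$ is supercritical for (1). Hou and Song [HS], who treat the planar problem, record $5/8$ and $5/6$ as the three-dimensional thresholds. I know of no earlier regularity or pointwise decay theorem for large three-dimensional profiles with $\alpha<5/6$.

### The solution class

Fix $p=30/\theta$. Let $G$ be the kernel of $e^{-\Lambda^{2\alpha}}$ and $K_t$ the kernel of $e^{-t\Lambda^{2\alpha}}\mathbb P\operatorname{div}$. For a tensor field $F$ put
$$F_s=s^{-\theta/\alpha}F(\cdot/s^{1/2\alpha}),\qquad \mathcal BF=-\int_0^1K_{1-s}*F_s\,ds .$$

An *energy profile* is a solution of the mild equation $U=U_0+\mathcal B(U\otimes U)$ of the form $U=A+W$, where $A$ and $W$ are divergence free and
$$W\in H^\alpha,\qquad A\in\bigcap_mW^{m,p},\qquad f:=-LA-\mathbb P\operatorname{div}(A\otimes A)\in H^\infty .$$

Let $J_\delta$ be a radial, compactly supported mollifier. Following Duchon and Robert [DR], define the energy defect by
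$$D_b[w](\psi)=\lim_{\delta\to0}\big\langle \operatorname{div}\big(J_\delta(b\otimes w)-b\otimes J_\delta w\big),\,\psi J_\delta w\big\rangle,\qquad\psi\in C_c^\infty .$$
An energy profile is *suitable* if $D_U[U]\ge0$. By Lemma 4 this is the usual local energy inequality, and it is automatic for $\alpha\ge5/6$.

The *singular set* $\Sigma$ is the complement of the largest open set on which $U$ is smooth. We write $F\in\mathcal D_b$ if $F$ is locally integrable, smooth outside a compact set, and $\nabla^mF=O(|x|^{-b})$ at infinity for every $m\ge0$.

### Results

**Theorem 1.** Let $\frac12<\alpha\le1$ and $\sigma\in L^\infty(\mathbb S^2)$.

* **(a)** A suitable profile exists.
* **(b)** For every suitable profile, $\Sigma$ is compact. It is empty if $\alpha\ge5/6$, and $\mathcal H^{5-6\alpha}(\Sigma)=0$ if $\alpha<5/6$.
* **(c)** There is an absolute constant $c>0$ such that the profile constructed in (a) is smooth on $\mathbb R^3$ whenever
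$$\alpha\ge\tfrac56-c\,(1+\|\sigma\|_\infty)^{-2}.$$
* **(d)** If $u_0$ is axisymmetric without swirl, a smooth suitable profile exists for every $\alpha\in(\frac12,1]$.

**Theorem 2.** Let $\frac12<\alpha\le1$, let $U$ be any suitable profile, and put $F_0=\mathbb P\operatorname{div}(u_0\otimes u_0)$.

* **(a)** We have $U\in\mathcal D_{2\alpha-1}$, $V\in\mathcal D_{4\alpha-2}$, and $u(t)\to u_0$ in $L^2+L^p$ as $t\to0$. If $\sigma\in C^{0,\gamma}$ with $0<\gamma\le1$, then $V\in\mathcal D_{4\alpha-2+\gamma}$.
* **(b)** If $\sigma$ is Lipschitz, then $V+G*F_0\in\mathcal D_{6\alpha-2}$.
* **(c)** Let $\sigma\in C^{0,1/2}$. Then $V=O(|x|^{1-4\alpha})$ if and only if $F_0\in L^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$. If $V=o(|x|^{1-4\alpha})$, then $F_0=0$ away from the origin.

In particular, if $\sigma$ is Lipschitz and $\Sigma=\emptyset$, then $\langle x\rangle^\beta V\in H^m$ for all $m$ and all $\beta<4\alpha-\frac52$. So the weighted regularity theorem of [LMZ2] extends below $5/6$.

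**What is new.** Existence is new for $\alpha\le5/8$. All the regularity and decay statements are new for $\alpha<5/6$. The equivalence in Theorem 2(c) appears to be new even for $\alpha=1$. I do not prove that $\Sigma$ is empty for all data and all $\alpha<5/6$.

**Methods and credit.** We perturb around a *nonlinear* background built from truncated data. Lai, Zhang and Zheng [LZZ] use such a background for $\alpha=1$ in high dimensions. Truncation and Galerkin schemes for profiles appear in [BT, LMZ3].

The main new step is the regularity criterion of Section 4. The parabolic partial regularity theory of [TY1] requires $\alpha>3/4$. The stationary theory of [TY2] also gives the exponent $5-6\alpha$, but it does not contain the unbounded drift $x\cdot\nabla$. Our criterion applies to balls, to exterior regions and to the whole space. It uses frequency-localized energies on nested sets, in the spirit of Katz and Pavlović [KP].

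Colombo and Haffter [CH] obtained a data-dependent crossing of the critical exponent $5/4$ for the Cauchy problem. For $\alpha=1$, expansions related to Theorem 2(b) are in [Br, BP].

**Conventions.** The function $\chi:\mathbb R^3\to[0,1]$ is smooth and radial, equals $1$ on $B_1$, and vanishes outside $B_2$. We write $\mathcal R_j=\partial_j\Lambda^{-1}$. Constants may depend on $\alpha$. Those used for Theorem 1(c) are uniform for $\alpha\in[4/5,5/6]$.

## 2. Preliminaries

We use the standard kernel facts (see [LMZ2, §2])
$$|\nabla^mG|\lesssim\langle x\rangle^{-3-2\alpha},\qquad|\nabla^mK_t|\lesssim(t^{1/2\alpha}+|x|)^{-4-m},\qquad \int G=1,\qquad\int K_t=0.\tag{2}$$
For $\alpha=1$, $G$ is Gaussian. The bound for $K_t$ follows from a dyadic decomposition of the symbol and is uniform in $\alpha$.

If $T$ is a Fourier multiplier with symbol $\tau$, let $T'$ have symbol $\xi\cdot\nabla\tau$. Then
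$$x\cdot\nabla(Tg)=T(x\cdot\nabla g)-T'g,\qquad L(G*g)=-\tfrac1{2\alpha}\,G*\big((\theta+x\cdot\nabla)g\big).\tag{3}$$
In particular $LU_0=0$.

**Lemma 3.**

* (a) $\mathcal B$ is bounded on $L^q$ for $1\le q<\infty$. It is bounded from the Bessel potential space $H^{m,p/2}$ to $H^{m+\theta/2,p}$ for all real $m\ge0$. If $F\in L^q$ with $1<q<\infty$, then $L\mathcal BF=-\mathbb P\operatorname{div}F$.
* (b) If $Z\in L^{q_1}+L^{q_2}$ with $1<q_i<3/\theta$ and $LZ=0$, then $Z=0$.

*Proof.* (a) We have $\|F_s\|_q=s^{(3/q-2\theta)/2\alpha}\|F\|_q$, and the exponent exceeds $-1$ because $\theta\le\alpha$. Also $\|K_t\|_1\lesssim t^{-1/2\alpha}$. This gives the first claim.

For the second, put all derivatives on the kernel when $s\le\frac12$. When $s\ge\frac12$ use
$$\|K_t*g\|_{H^{m+\theta/2,p}}\lesssim t^{-(1+3/p+\theta/2)/2\alpha}\|g\|_{H^{m,p/2}},\qquad t\le1,$$
together with $1+3/p+\theta/2<1+\theta=2\alpha$.

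Finally, by scaling,
$$-\int_0^tK_{t-s}*F_s\,ds=t^{-\theta/2\alpha}(\mathcal BF)(\cdot/t^{1/2\alpha}).$$
The left side solves $(\partial_t+\Lambda^{2\alpha})z=-\mathbb P\operatorname{div}F_t$. This is the stated identity.

(b) The function $t^{-\theta/2\alpha}Z(\cdot/t^{1/2\alpha})$ solves the fractional heat equation and tends to $0$ in $L^{q_1}+L^{q_2}$ as $t\to0$. Hence it vanishes. ∎

Put $c_\alpha=\frac{5-4\alpha}{4\alpha}\ge\frac14$ and
$$\mathcal E(w,\psi)=\langle\Lambda^\alpha w,\Lambda^\alpha(\psi w)\rangle+\int\Big(c_\alpha\psi+\frac{x\cdot\nabla\psi}{4\alpha}\Big)|w|^2 .$$
Since $\alpha>\frac12$, we have $H^\alpha\subset L^2\cap L^3$, and the embedding is locally compact.

**Lemma 4.** Let $b\in L^3+L^\infty$ and $w\in H^\alpha$ be divergence free, let $\pi\in L^{3/2}+L^2$, and suppose
$$Lw+\operatorname{div}(b\otimes w)+\nabla\pi=h .$$
Assume either that $h\in L^2$, or that $w\in H^1$ and $h\in H^{-1}$.

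* (a) The limit $D_b[w](\psi)$ exists, and
$$\mathcal E(w,\psi)+D_b[w](\psi)=\int\big(\tfrac12|w|^2b+\pi w\big)\cdot\nabla\psi+\langle h,\psi w\rangle.\tag{4}$$
* (b) $D_b[w+v]=D_b[w]$ for every smooth $v$. If $b,w\in H^{5/6}_{\rm loc}$, then $D_b[w]=0$.
* (c) Suppose $h\in L^2$ and $D_b[w]\ge0$. Then $\mathcal E(w,\psi)$ is at most the right side of (4) for every Lipschitz $\psi\ge0$ that is constant outside a compact set.

*Proof.* (a) Test the equation with $J_\delta(\psi J_\delta w)$. By (3) and Plancherel, $[J_\delta,x\cdot\nabla]w\to0$ in $L^2$. So the linear terms converge to $\mathcal E(w,\psi)$. The convective term is the expression defining $D_b[w]$, minus $\frac12\int|J_\delta w|^2b\cdot\nabla\psi$. This last integral and the terms containing $\pi$ and $h$ converge under our assumptions.

(b) Let $C_\delta w=\operatorname{div}(J_\delta(b\otimes w)-b\otimes J_\delta w)$. The tensor in parentheses tends to $0$ in $L^1_{\rm loc}$, so $\langle C_\delta w,\psi J_\delta v\rangle\to0$. Also $C_\delta v=J_\delta(b\cdot\nabla v)-b\cdot\nabla J_\delta v\to0$ in $L^2_{\rm loc}$. This proves the first claim.

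Multiplication is continuous from $H^{5/6}\times H^{5/6}$ to $H^{1/6}$. So in the second case the tensor tends to $0$ in $H^{1/6}_{\rm loc}$, while $\nabla(\psi J_\delta w)$ is bounded in $H^{-1/6}$.

(c) Use $\psi_j=\chi(x/j)J_{1/j}\psi$. Then $\psi_jw\rightharpoonup\psi w$ in $H^\alpha$. The functions $\psi_j$, $\nabla\psi_j$ and $x\cdot\nabla\psi_j$ converge boundedly almost everywhere, so dominated convergence applies to the other terms. ∎

For an energy profile, Lemma 3 gives
$$LW+\mathbb P\operatorname{div}N=f,\qquad N=N(W)=W\otimes W+A\otimes W+W\otimes A.\tag{5}$$
So Lemma 4 applies with $b=U$, $w=W$, $\pi=\mathcal R_i\mathcal R_jN_{ij}$ and $h=f-W\cdot\nabla A$. Moreover $D_U[U]=D_U[W]$.

The weak solutions $V\in H^\alpha$ of [LMZ1] are energy profiles with $A=U_0$. Indeed, $U_0\cdot\nabla U_0\in H^\infty$ in that setting. The mild equation follows from Lemma 3(b), applied to $V-\mathcal B(U\otimes U)\in L^{3/2}+L^{2/\theta}$.

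## 3. Existence: proof of Theorem 1(a)

**The background.** Let $M_0=1+\|\sigma\|_\infty$. By homogeneity and $\operatorname{div}u_0=0$, we have $u_0=\operatorname{curl}\Psi$ with $\Psi=-(x\times u_0)/(2-\theta)$. Put $\chi_R=\chi(\cdot/R)$ and $\tilde u=\operatorname{curl}((1-\chi_R)\Psi)$. Then
$$|\tilde u|\lesssim M_0|x|^{-\theta}\mathbf 1_{|x|\ge R},\qquad\|\tilde u\|_p\lesssim M_0R^{-9\theta/10},\qquad \tilde u-u_0\in L^2.$$
The field $(\theta+x\cdot\nabla)\tilde u=-\operatorname{curl}((x\cdot\nabla\chi_R)\Psi)$ is supported in $\overline{B_{2R}}$ and bounded by $CM_0R^{-\theta}$.

Take $R=(C_0M_0)^{10/(9\theta)}$ with $C_0$ large. By Lemma 3 and the contraction principle, the equation
$$A=G*\tilde u+\mathcal B(A\otimes A)$$
has a unique small solution in $L^p$. It is divergence free, and $\|A\|_p\lesssim C_0^{-1}$.

The fractional Leibniz rule gives $\|A\otimes A\|_{H^{m,p/2}}\lesssim\|A\|_p\|A\|_{H^{m,p}}$. By Lemma 3 and induction, $\|A\|_{H^{m,p}}\le C_m/C_0$ for every $m$. Fix $C_0$ so that $\|\nabla A\|_\infty\le\frac18$. By (3),
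$$f=\tfrac1{2\alpha}G*\big((\theta+x\cdot\nabla)\tilde u\big),\qquad\|f\|_{H^m}\le C_mR^{3/2},\qquad \|A\|_{W^{m,\infty}}\le C_m.\tag{6}$$

**Approximation.** For $\nu>0$ consider
$$-\nu\Delta W+LW+\mathbb P\operatorname{div}N(W)=f.\tag{7}$$
If $W$ is a divergence-free test field, the left side paired with $W$ equals
$$\nu\|\nabla W\|_2^2+\|\Lambda^\alpha W\|_2^2+c_\alpha\|W\|_2^2+\int(W\cdot\nabla A)\cdot W .$$
This is at least $\nu\|\nabla W\|_2^2+\|\Lambda^\alpha W\|_2^2+\frac18\|W\|_2^2$.

Brouwer's theorem therefore gives Galerkin solutions in the finite spans of a dense sequence of divergence-free test fields. By Rellich's theorem they have a weak limit $W_\nu\in H^1$ that satisfies (7) against all such fields. Moreover
$$\|W_\nu\|_{H^\alpha}\lesssim\|f\|_2\lesssim R^{3/2}.\tag{8}$$

The difference $Z$ of the two sides of (7) is tempered, divergence free and curl free. Hence it is a polynomial. It is also a sum of derivatives, of order at least zero, of $L^2$ functions, and of a multiple of $\operatorname{div}(x\otimes W_\nu)$. Thus $\langle Z,\phi(\cdot/j)\rangle=O(j^{3/2})$ as $j\to\infty$ for every test field $\phi$. This forces $Z=0$, so (7) holds.

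**The limit.** Along a sequence $\nu\to0$, $W_\nu$ converges to some $W$, weakly in $H^\alpha$ and strongly in $L^3_{\rm loc}$. The pressures $\mathcal R_i\mathcal R_jN_{ij}(W_\nu)$ converge weakly in $L^{3/2}_{\rm loc}$. So $W$ satisfies (5) and (8).

Put $U=A+W$. The field
$$U-U_0-\mathcal B(U\otimes U)=W+G*(\tilde u-u_0)-\mathcal BN$$
lies in $L^{3/2}+L^2$ and is annihilated by $L$. It vanishes by Lemma 3(b). Hence $U$ is an energy profile.

**Suitability.** Let $0\le\psi\in C_c^\infty$. Identity (4) holds for $W_\nu$ with zero defect and $h=f-W_\nu\cdot\nabla A+\nu\Delta W_\nu$. We have
$$\nu\langle\Delta W_\nu,\psi W_\nu\rangle\le\frac\nu2\int|W_\nu|^2\Delta\psi\to0,$$
and the other terms on the right of (4) converge.

For $d_\nu=W_\nu-W$, the Córdoba–Córdoba inequality $d\cdot\Lambda^{2\alpha}d\ge\frac12\Lambda^{2\alpha}|d|^2$ [CC] gives
$$\langle\Lambda^\alpha d_\nu,\Lambda^\alpha(\psi d_\nu)\rangle\ge\tfrac12\int|d_\nu|^2\Lambda^{2\alpha}\psi .$$
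The right side tends to $0$, because $\Lambda^{2\alpha}\psi$ is bounded and vanishes at infinity. Hence $\mathcal E(W,\psi)\le\liminf\mathcal E(W_\nu,\psi)$. Comparing with (4) for $W$ gives $D_U[W](\psi)\ge0$. ∎

## 4. A regularity criterion

Let $U=A+W$ be any suitable profile, and let $S_\lambda$ be the multiplier with symbol $\chi(\xi/\lambda)$.

A *window* is a pair $(r,\zeta)$ with $0<r\le1$, where $\zeta:\mathbb R^3\to[0,1]$ is a nonzero Lipschitz function, constant outside a compact set, such that
$$|\nabla\zeta|\le r^{-1},\qquad|x\cdot\nabla\zeta|\le r^{-2\alpha}.$$
Given a window, put $\Omega=\{\zeta>0\}$ and $\omega(x)=(1+\operatorname{dist}(x,\Omega)/r)^{-2}$, and define
$$M=r^{\theta-3/2}\|\omega W\|_2+r^{\theta-1}\|\omega W\|_3,\qquad\Theta_m=2+M+\|W\|_2+\|A\|_{W^{m,\infty}}+\|f\|_{H^m}.$$
For $k\ge3$ put
$$\lambda_k=4^k/r,\qquad t_k=\tfrac12-2^{2-k},\qquad\Omega_k=\{\zeta>t_k\}\subset\Omega,\qquad w_k=(1-S_{\lambda_k})W .$$
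The scale-invariant sizes of the low and high frequencies are
$$a_k=\lambda_k^{-\theta}\|S_{\lambda_k}W\|_{L^\infty(\Omega_k)},\qquad e_k=\lambda_k^{3/2-\theta}\|w_k\|_{L^2(\Omega_k)}+\lambda_k^{1-\theta}\|w_k\|_{L^3(\Omega_k)}.$$
Let $s_k=a_k+e_k$.

We write $\mathfrak n_k$ for any quantity that, for every $n$, is bounded by $C\Theta_m^m2^{-nk}$ with $C,m$ depending only on $n$ and $\alpha$. Constants in this section do not depend on the profile or the window.

**Lemma 5.** There is $C_1\ge1$ such that for $k\ge4$,
$$a_k\le4^{-\theta}a_{k-1}+C_1e_{k-1}+\mathfrak n_k,\tag{9}$$
$$e_k\le C_1\big(\Theta_12^{-\theta k}+s_{k-1}\big)^{1/2}e_{k-1}+\mathfrak n_k.\tag{10}$$
If $\zeta\equiv1$, the right side of (10) also bounds $\lambda_k^{5/2-3\alpha}\|\Lambda^\alpha w_k\|_2$. In all cases $s_k\lesssim8^kM$.

*Proof.* **Step 1: the high-frequency equation.** Write $\lambda=\lambda_k$, $S=S_\lambda$, and
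$$w=w_k,\quad z=w_{k-1},\quad v=S_{\lambda/4}W,\quad y=z-w=Sz,\quad\bar U=A+v.$$
Then $U=\bar U+z$ and $N=N(v)+N_1$, where
$$N_1=\bar U\otimes z+z\otimes\bar U+z\otimes z .$$
Apply $1-S$ to (5), and use (3) and $S'W=S'z$. We obtain
$$Lw+\operatorname{div}(U\otimes w)+\nabla\pi=h,\tag{11}$$
where $\pi=(1-S)\mathcal R_i\mathcal R_j(N_1)_{ij}$ and
$$h=h_0-\tfrac1{2\alpha}S'z-U\cdot\nabla y-z\cdot\nabla\bar U+S\operatorname{div}N_1,\qquad h_0=(1-S)\big(f-\mathbb P\operatorname{div}N(v)\big).$$
Here $h\in L^2$. Also $D_U[w]\ge0$, because $U-w$ is smooth.

Products of two functions with spectrum in $\{|\xi|\le\lambda/2\}$ are annihilated by $1-S$. So in $h_0$ we may drop $v\otimes v$ and replace $A$ by $(1-S_{\lambda/4})A$. Since $\|v\|_{H^1}\lesssim\lambda\|W\|_2$, this gives
$$\|h_0\|_2\le C_n\lambda^{-n}\Theta_{n+2}^2\qquad\text{for every }n.$$

**Step 2: rescaling.** Replace each velocity field $g$ by $\lambda^{-\theta}g(\cdot/\lambda)$. Rescale $\pi$ and $h$ in the same way, with the factors $\lambda^{-2\theta}$ and $\lambda^{-\theta-2\alpha}$. Replace $\zeta,\omega$ by $\zeta(\cdot/\lambda),\omega(\cdot/\lambda)$. We keep all the names.

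Now $S=S_1$. In (11), the terms $(\theta+x\cdot\nabla)w$ and $S'z$ acquire the factor $\lambda^{-2\alpha}\le2^{-k}$, and so does the integral in $\mathcal E$. We also have
$$\|h_0\|_2=\mathfrak n_k,\qquad\|A\|_{W^{1,\infty}}\le4^{-\theta k}\Theta_1,\qquad|\nabla\zeta|\le4^{-k}.$$
Since $\omega(x)\le\omega(x')(1+|x-x'|)^2$, Young's inequality gives
$$\|\omega z\|_{L^2\cap L^3}+\|\omega w\|_{L^2\cap L^3}+\|\omega v\|_\infty+\|\omega SW\|_\infty\lesssim\|\omega W\|_{L^2\cap L^3}\le8^kM.\tag{12}$$
This proves $s_k\lesssim8^kM$. Note that $8^k\Theta_1\mathfrak n_k$ and $\mathfrak n_k^{1/2}$ are again of the form $\mathfrak n_k$.

**Step 3: local bounds.** Put $\ell=2^k$ and $E_j=\{\zeta>t_{k-1}+j2^{-k}\}$ for $0\le j\le4$. Then $E_0$ and $E_4$ are the rescaled sets $\Omega_{k-1}$ and $\Omega_k$. The set $E_j$ contains the $\ell$-neighbourhood of $E_{j+1}$.

Let $T$ be a convolution operator, bounded on $L^q$, whose kernel decays rapidly for $|x|\ge1$. Splitting $g$ into its parts on and off $E_j$ gives
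$$\|Tg\|_{L^q(E_{j+1})}\le C\|g\|_{L^q(E_j)}+C_n2^{-nk}\|\omega^2g\|_q.\tag{13}$$
This applies to $(1-S)\mathcal R_i\mathcal R_j$ for $1<q<\infty$. For Schwartz kernels it holds for all $q$, and also with $L^\infty(E_{j+1})$ on the left.

Let $X=e_{k-1}$ and $Y=a_{k-1}+\Theta_12^{-\theta k}$. On $E_0$ we have
$$\|z\|_2+\|z\|_3\lesssim X,\qquad\|v\|_\infty=4^{-\theta}a_{k-1},\qquad\|\bar U\|_\infty\lesssim Y.$$
Use (12), (13) and $v=Sv$. Up to errors $\mathfrak n_k$, the following bounds hold on $E_1$:

* $w$, $\nabla y$ and $S'z$ are $O(X)$ in $L^2\cap L^3$;
* $\|\nabla^jy\|_\infty\le C_jX$ for $j\ge0$, and $\|\nabla\bar U\|_\infty\lesssim Y$;
* each of $\pi$ and $h$ is the sum of a term that is $O(YX)$ in $L^2$ and a term that is $O(X^2)$ in $L^{3/2}$.

Since $SW=v+y$, (9) follows.

Define $\varphi=\min\{1,(2^k(\zeta-t_{k-1})-2)_+\}$. It equals $1$ on $E_3$ and vanishes off $E_2$. Moreover
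$$|\nabla\varphi|\le2^{-k},\qquad\lambda^{-2\alpha}|x\cdot\nabla\varphi|\le2^k(\lambda r)^{-2\alpha}\le2^{-k}.$$
Apply Lemma 4(c) to (11) with $\psi=\varphi^2$. The bounds above and Hölder's inequality give
$$\langle\Lambda^\alpha w,\Lambda^\alpha(\varphi^2w)\rangle\le C(Y+X)X^2+\mathfrak n_k.\tag{14}$$

**Step 4: the dissipation.** Let
$$I=\|\Lambda^\alpha(\varphi w)\|_2^2-\langle\Lambda^\alpha w,\Lambda^\alpha(\varphi^2w)\rangle .$$
We claim that $|I|\lesssim\ell^{-2\alpha}X^2+\mathfrak n_k$. For $\alpha=1$ this is clear, since $I=\int|\nabla\varphi|^2|w|^2$. For $\alpha<1$,
$$I=C_\alpha\iint\frac{(\varphi(x)-\varphi(x'))^2\,w(x)\cdot w(x')}{|x-x'|^{3+2\alpha}}\,dx\,dx'.$$
Split the kernel $|x|^{-3-2\alpha}$ into $\kappa(x)=(1-\chi(2x/\ell))|x|^{-3-2\alpha}$ and a part supported in $|x|\le\ell$.

The second part involves only points $x,x'\in E_1$. Since $|\nabla\varphi|\le\ell^{-1}$, it contributes $O(\ell^{-2\alpha}\|w\|_{L^2(E_1)}^2)$.

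The contribution of $\kappa$ is a constant times
$$\langle\kappa*w,\varphi^2w\rangle-\langle\kappa*(\varphi w),\varphi w\rangle .$$
The last pairing is $O(\ell^{-2\alpha}\|\varphi w\|_2^2)$, because $\|\kappa\|_1\lesssim\ell^{-2\alpha}$.

For the first pairing, write $\kappa*w=((1-S)\kappa)*W$. For $n\ge2$ we have $1-S=T_n\Delta^n$, where $T_n$ has a bounded, rapidly decaying kernel. Since $|\Delta^n\kappa|\lesssim(\ell+|x|)^{-2n}$, it follows that $|(1-S)\kappa|\lesssim(\ell+|x|)^{-2n}$. By (12), $\|\kappa*w\|_{L^2(E_1)}=\mathfrak n_k$. This proves the claim.

As $\ell^{-2\alpha}\le Y$, (14) now gives
$$\|\Lambda^\alpha(\varphi w)\|_2^2\lesssim(Y+X)X^2+\mathfrak n_k.\tag{15}$$
If $\zeta\equiv1$, then $\varphi\equiv1$, and (15) is the assertion about $\Lambda^\alpha w_k$.

**Step 5: conclusion.** We have $S_{1/2}w=0$. Hence, on $E_4$,
$$w=(1-S_{1/2})(\varphi w)-S_{1/2}((1-\varphi)w).$$
The first term has $H^\alpha$ norm at most $C\|\Lambda^\alpha(\varphi w)\|_2$. By (13), the second is $\mathfrak n_k$ in $L^2\cap L^3(E_4)$, because $1-\varphi$ vanishes on $E_3$. So (15) implies (10). ∎

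**Proposition 6.** There are $\varepsilon>0$, $C$ and $m$, depending only on $\alpha$, with the following property. If $s_k\le\varepsilon$ for some $k\ge k_*:=\lceil C\log\Theta_m\rceil$, then $W$ is smooth on $\{\zeta>\frac12\}$ and all its derivatives are bounded there.

*Proof.* Put $\tilde s_k=a_k+4C_1e_k$, $\varepsilon'=1/(32C_1^2)$ and $\varepsilon=\varepsilon'/(4C_1)$. If $\tilde s_{k-1}\le\varepsilon'$ and $\Theta_12^{-\theta k}\le\varepsilon'$, then (9) and (10) give
$$\tilde s_k\le4^{-\theta}a_{k-1}+2C_1e_{k-1}+\mathfrak n_k\le2^{-\theta}\tilde s_{k-1}+\mathfrak n_k .$$
Choose $C$ and $m$ so that $k_*\ge4$ and the following hold for $k>k_*$: we have $\Theta_12^{-\theta k}\le\varepsilon'$, and the errors $\mathfrak n_k$ here and in Lemma 5 are at most $(1-2^{-\theta})\varepsilon'$.

Then the bound $\tilde s_k\le\varepsilon'$ propagates to all larger $k$, and $\tilde s_k\to0$. Now (10) reads $e_k\le o(1)e_{k-1}+\mathfrak n_k$. So $e_k=O(2^{-nk})$ for every $n$.

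By Step 3, in the original variables,
$$\|\nabla^j(S_{\lambda_k}-S_{\lambda_{k-1}})W\|_{L^\infty(\Omega_k)}\le C_j\lambda_k^{\theta+j}(e_{k-1}+\mathfrak n_k).$$
This is summable in $k$ for every $j$, and each $\Omega_k$ contains $\{\zeta>\frac12\}$. ∎

## 5. Proof of Theorem 1(b) and (c)

Fix a suitable profile. Among windows with $M\le1$, the number $k_*$ is bounded. Since $s_k\lesssim8^kM$, Proposition 6 applies to **every window for which $M$ is small enough**. The threshold depends on the profile but not on the window.

### Exterior regions

Take $r=1$ and $\zeta=\min\{1,\log_+(|x|/R_1)\}$ with $R_1\ge1$. This is a window. By dominated convergence, $M\to0$ as $R_1\to\infty$. Hence $\Sigma$ is compact, and all derivatives of $U$ are bounded near infinity.

### Balls

Fix $x_0$ and put $\eta(s)=s^{\theta-1}\|W\|_{L^3(B_s(x_0))}$. We claim that
$$\lim_{s\to0}\eta(s)=0\quad\Longrightarrow\quad x_0\notin\Sigma.\tag{16}$$
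The function $\zeta=(1-|x-x_0|/r)_+$ defines a window once $r^\theta(1+|x_0|)\le1$. Decomposing into dyadic annuli and using Hölder's inequality gives
$$M\lesssim\sum_{j\ge0}2^{-j/2}\eta(2^jr).$$
Under the hypothesis of (16), $\eta$ is bounded on $(0,\infty)$. So $M\to0$ as $r\to0$, which proves (16).

Now let $\alpha<5/6$. The function
$$g(x)=\int|W(x)-W(x')|^2|x-x'|^{-3-2\alpha}\,dx'$$
is integrable. Hence $\int_{B_s(x_0)}g=o(s^{5-6\alpha})$ as $s\to0$ for $\mathcal H^{5-6\alpha}$-almost every $x_0$ [EG, §2.4].

Fix such a point, and let $(W)_s$ be the mean of $W$ over $B_s(x_0)$. The fractional Sobolev–Poincaré inequality gives
$$\|W-(W)_s\|_{L^3(B_s(x_0))}\lesssim s^{\alpha-1/2}\Big(\int_{B_s(x_0)}g\Big)^{1/2}=o(s^{1-\theta}).$$
Therefore $|(W)_s-(W)_{2s}|=o(s^{-\theta})$. Summing over dyadic scales and using $\theta>0$ gives $(W)_s=o(s^{-\theta})$. Thus $\eta(s)\to0$, and (16) yields $\mathcal H^{5-6\alpha}(\Sigma)=0$.

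### The whole space

Take $r=1$ and $\zeta\equiv1$. For $g\in H^\alpha$, define $a_k[g]$, $e_k[g]$ and $s_k[g]$ with $g$ in place of $W$. The embedding $\dot H^{1/2}\subset L^3$ and the Cauchy–Schwarz inequality give
$$\lambda_k^{6\alpha-5}e_k[g]^2\lesssim\lambda_k^\theta\int_{|\xi|\ge\lambda_k}|\xi||\hat g|^2,\qquad\lambda_k^{6\alpha-5}a_k[g]^2\lesssim\lambda_k^{2\alpha-5/2}\int_{|\xi|\le2\lambda_k}|\xi|^{5/2}|\hat g|^2 .$$
Summing the geometric series in $k$, we get
$$\sum_k\lambda_k^{6\alpha-5}s_k[g]^2\lesssim\|\Lambda^\alpha g\|_2^2.\tag{17}$$
If $\alpha\ge5/6$, then $s_k\to0$, so $\Sigma=\emptyset$. This completes the proof of (b).

To prove (c), let $4/5\le\alpha<5/6$ and suppose $\Sigma\ne\emptyset$. By Proposition 6,
$$s_*:=\inf_{k\ge k_*}s_k\ge\varepsilon .$$
Put $n=\lfloor(5-6\alpha)^{-1}\rfloor$, so that $4^{n(5-6\alpha)}\le4$. Suppose first that $n\ge k_*$. Keeping the terms $n\le k<2n$ in (17) gives
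$$ns_*^2\lesssim\|\Lambda^\alpha W\|_2^2.\tag{18}$$

For $k>k_*$, Lemma 5 and $s_{k-1}\ge\varepsilon$ give
$$a_k^2+\lambda_k^{5-6\alpha}\|\Lambda^\alpha w_k\|_2^2\lesssim s_{k-1}^3 .$$
For $j>k$, the decomposition $W=S_{\lambda_k}W+w_k$ gives $s_j\le4^{-\theta(j-k)}a_k+s_j[w_k]$. Applying (17) to $w_k$, we find
$$ns_*^2\le\sum_{j=k+1}^{k+n}s_j^2\lesssim a_k^2+\lambda_k^{5-6\alpha}\|\Lambda^\alpha w_k\|_2^2\lesssim s_{k-1}^3 .$$
Taking the infimum over $k>k_*$ yields $n\lesssim s_*$. Then (18) gives $n^3\lesssim\|\Lambda^\alpha W\|_2^2$. Including the case $n<k_*$, we have shown that
$$\Sigma\ne\emptyset\quad\Longrightarrow\quad(5-6\alpha)^{-1}\lesssim\log\Theta_m+\|\Lambda^\alpha W\|_2^{2/3}.$$

For the profile of Section 3, (6) and (8) bound the right side by $CR$. Since $\theta\ge3/5$, we have $R\lesssim M_0^2$. So $\Sigma\ne\emptyset$ forces $\frac56-\alpha\gtrsim M_0^{-2}$. This proves (c), with a sufficiently small $c\le1/30$. ∎

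## 6. Axisymmetric data: proof of Theorem 1(d)

A field is axisymmetric without swirl exactly when it is equivariant under all orthogonal maps that fix the $x_3$-axis pointwise. The fields $\tilde u$, $A$ and $f$ inherit this symmetry from $u_0$.

Run the Galerkin scheme of Section 3 with equivariant test fields. Averaging over the group shows that the limit $W_\nu$ still solves (7). We estimate $W_\nu$ through the classical quantity of Ukhovskii and Yudovich [UY].

**Smoothness of $W_\nu$.** Suppose $W_\nu\in H^m$ with $m\in\{1,\frac32,2,\dots\}$. Then $N(W_\nu)\in H^{m-1/2}$. Put $g=(1-\Delta)^{(2m-1)/4}S_\lambda W_\nu$.

By (3) and (7), $(-\nu\Delta+L)g$ lies in $L^2$ and is bounded in $H^{-1}$ uniformly in $\lambda$. Lemma 4(c), with $b=0$ and $\psi=1$, bounds $g$ in $H^1$ uniformly in $\lambda$. Hence $W_\nu\in H^{m+1/2}$, and by induction $W_\nu\in H^\infty$.

**The vorticity equation.** Let $x^\perp=(-x_2,x_1,0)$ and $\rho=|x^\perp|$. A smooth equivariant field $Z$ satisfies $\operatorname{curl}Z=\Gamma[Z]\,x^\perp$, where
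$$\Gamma[Z](x)=\int_0^1\big(\partial_1(\operatorname{curl}Z)_2\big)(tx_1,x_2,x_3)\,dt .$$
So $\Gamma:=\Gamma[W_\nu]$ and $\Gamma[f]$ lie in $H^\infty$, and $\nabla\Gamma[A]$ is bounded.

For divergence-free $Z$ we have $\Gamma[Z\cdot\nabla Z]=Z\cdot\nabla\Gamma[Z]$. Also $\Lambda^{2\alpha}(x_j\Gamma)=x_j\Lambda^{2\alpha}\Gamma-2\alpha\,\partial_j\Lambda^{2\alpha-2}\Gamma$. Taking the curl of (7) therefore gives
$$(\nu\mathcal A_1+\mathcal A_\alpha)\Gamma-\tfrac1{2\alpha}(\theta+2+x\cdot\nabla)\Gamma+(A+W_\nu)\cdot\nabla\Gamma=\Gamma[f]-W_\nu\cdot\nabla\Gamma[A],\tag{19}$$
where $\mathcal A_\alpha=\Lambda^{2\alpha}-2\alpha\rho^{-1}\partial_\rho\Lambda^{2\alpha-2}$.

We claim that $\langle\mathcal A_\alpha\Gamma,\Gamma\rangle\ge\|\Lambda^\alpha\Gamma\|_2^2$. For $\alpha=1$ this follows from
$$-\iint\Gamma\,\partial_\rho\Gamma\,d\rho\,dx_3=\frac12\int_{\rho=0}\Gamma^2\,dx_3 .$$
For $\alpha<1$ write $\Lambda^{2\alpha-2}=C\int_0^\infty t^{\alpha-1}(t-\Delta)^{-1}dt$ with $C>0$. With $g=(t-\Delta)^{-1}\Gamma$, integration by parts gives
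$$-\iint\partial_\rho g\,(t-\Delta)g\,d\rho\,dx_3=\frac12\int_{\rho=0}\big(tg^2+|\partial_3g|^2\big)dx_3+\iint\frac{|\partial_\rho g|^2}\rho\,d\rho\,dx_3\ge0 .$$
The $t$-integral converges because $\|\rho^{-1}\partial_\rho g\|_2\le\|\nabla^2g\|_2\lesssim\min(1,t^{-1})\|\Gamma\|_{H^2}$. This proves the claim.

Multiply (19) by $\chi(x/j)\Gamma$, integrate, and let $j\to\infty$. Using (8), we obtain
$$\|\Gamma\|_{H^\alpha}^2\le C\|\Gamma\|_2^2+C,\tag{20}$$
with $C$ independent of $\nu$.

**Closing the estimate.** Let $\tilde\chi=\chi(x^\perp/\delta)$. The embedding $H^{1/2}(\mathbb R^2)\subset L^4(\mathbb R^2)$ on horizontal planes gives $\|\tilde\chi\Gamma\|_2\lesssim\delta^{1/2}\|\Gamma\|_{H^\alpha}$.

The remainder is $(1-\tilde\chi)\Gamma=(1-\tilde\chi)\rho^{-2}x^\perp\cdot\operatorname{curl}W_\nu$. Its $H^{-1}$ norm is at most $C_\delta\|W_\nu\|_2$, and its $H^\alpha$ norm is at most $C_\delta\|\Gamma\|_{H^\alpha}$. Interpolation and Young's inequality now give
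$$\|\Gamma\|_2\le C\delta^{1/2}\|\Gamma\|_{H^\alpha}+C_\delta\|W_\nu\|_2 .$$
For small $\delta$, (20) then bounds $\Gamma$ in $H^\alpha$ uniformly in $\nu$.

Hence the limit $W$ has $\operatorname{curl}W\in H^\alpha_{\rm loc}$, and so $W\in H^{1+\alpha}_{\rm loc}\subset L^\infty_{\rm loc}$. Criterion (16) applies at every point. ∎

## 7. Decay: proof of Theorem 2

**Lemma 7.**

* (a) If a distribution $g$ equals a function that is $O(|x|^{-b})$ outside a compact set, with $0<b\le3$, then $G*g\in\mathcal D_b$.
* (b) $\mathcal B$ maps $\mathcal D_b$ into $\mathcal D_b$ for $0<b\le4$.

*Proof.* Part (a) follows directly from (2).

For (b), let $|x|=4R$ be large and split $F_s=\chi_RF_s+(1-\chi_R)F_s$. The outer part is bounded by $Cs^{(b-2\theta)/2\alpha}R^{-b}$, and this power of $s$ is integrable. For $s\ge\frac12$ all its derivatives are $O(R^{-b})$. Put derivatives on the kernel for $s\le\frac12$, and on the outer part for $s\ge\frac12$. The resulting contribution to $\nabla^m\mathcal BF(x)$ is $O(R^{-b})$.

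For the inner part, suppose $\int_{B_\tau}|F|\lesssim\tau^\mu$ for $\tau\ge1$, with $0\le\mu<3$. By (2), its contribution is at most
$$CR^{-4}\int_0^1\|F_s\|_{L^1(B_{2R})}\,ds\lesssim R^{\mu-4}\int_0^1s^{(3-\mu-2\theta)/2\alpha}\,ds\lesssim R^{\mu-4}.\tag{21}$$
For $F\in\mathcal D_b$ we may take $\mu=3-\frac34b$, which is at most $4-b$. ∎

**Step 1: bounded data.** By Section 5, $U$ and all its derivatives are bounded near infinity. In particular $U\in L^p$ there. Put $m(R)=\sup_{|x|\ge R}|U|$.

Split $(U\otimes U)_s$ as in Lemma 7. For the outer part, use $\|K_t\|_{p'}\lesssim t^{-(1+3/p)/2\alpha}$ and Hölder's inequality. For the inner part, use (21) with $\mu=3-6/p$. Since $U_0\in\mathcal D_\theta$ and $\theta\le1$, the mild equation gives, for large $R$,
$$m(4R)\le C\|U\|_{L^p(|x|\ge R)}\,m(R)+CR^{-\theta}.$$
The coefficient of $m(R)$ tends to $0$. Iterating gives $m(R)=O(R^{-\theta})$.

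Interpolation on unit balls with the bounded higher derivatives gives $U\in\mathcal D_{\theta/2}$. Lemma 7 then gives $U\in\mathcal D_\theta$, and next $V=\mathcal B(U\otimes U)\in\mathcal D_{2\theta}$.

It follows that $V\in L^2+L^{2/\theta}$. Both exponents are below $3/\theta$, so
$$v(t):=t^{-\theta/2\alpha}V(\cdot/t^{1/2\alpha})\to0\quad\text{in }L^2+L^{2/\theta}\subset L^2+L^p .$$
Since $u_0\in L^2+L^p$, we conclude that $u(t)=e^{-t\Lambda^{2\alpha}}u_0+v(t)\to u_0$ in that space.

**Step 2: a commutator.** In the manner of Constantin, E and Titi [CET], put
$$Q=G*(u_0\otimes u_0)-U_0\otimes U_0 .$$
By homogeneity, $(G*(u_0\otimes u_0))_s=e^{-s\Lambda^{2\alpha}}(u_0\otimes u_0)$. The semigroup law then gives $\mathcal B(G*(u_0\otimes u_0))=-G*F_0$. Hence
$$V=-G*F_0-\mathcal BQ+\mathcal B(U_0\otimes V+V\otimes U).\tag{22}$$
Suppose that $G*F_0$ and $Q$ lie in $\mathcal D_b$ with $b\le3$. By (22) and Lemma 7, $V\in\mathcal D_{b'}$ implies $V\in\mathcal D_{\min(b,b'+\theta)}$. After finitely many steps we obtain
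$$G*F_0,\ Q\in\mathcal D_b\quad\Longrightarrow\quad V\in\mathcal D_b.\tag{23}$$

Let $\sigma\in C^{0,\gamma}$ and $|x|\ge1$. The tensor $Q$ does not change when a constant is subtracted from $u_0$. Subtract $u_0(x)$ and put $G_m=\sum_{j\le m}|\nabla^jG|$. The Cauchy–Schwarz inequality and (2) give
$$\begin{aligned}|\nabla^mQ(x)|&\lesssim\int G_m(y)|u_0(x-y)-u_0(x)|^2\,dy\\&\lesssim|x|^{-2\theta-2\gamma}\int_{|y|\le|x|/2}G_m(y)|y|^{2\gamma}\,dy+|x|^{-2\theta-2\alpha}.\end{aligned}$$
The last integral is bounded if $\gamma\le\frac12$. If $\gamma=1$ it is $O(|x|^{2-2\alpha})$; for $\alpha=1$ this uses the Gaussian decay of $G$. Thus
$$Q\in\mathcal D_{2\theta+\min(2\gamma,1)},\qquad\text{and}\qquad Q\in\mathcal D_{6\alpha-2}\ \text{ if }\gamma=1.\tag{24}$$

**Step 3: Hölder data.** Let $0<\gamma<1$. We have $G*F_0=K_1*(u_0\otimes u_0)$, and $\nabla^mK_1$ has mean zero. Subtracting the value of $u_0\otimes u_0$ at $x$ gives
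$$|\nabla^mG*F_0(x)|\lesssim|x|^{-2\theta-\gamma}\int\langle y\rangle^{-4}|y|^\gamma\,dy+|x|^{-2\theta-1}.$$
By (23) and (24), $V\in\mathcal D_{2\theta+\gamma}$.

**Step 4: the optimal rate.** Suppose $\gamma\ge\frac12$ and that $F_0$ is locally bounded away from the origin. Since $F_0$ is homogeneous of degree $-2\theta-1$, Lemma 7(a) gives $G*F_0\in\mathcal D_{2\theta+1}$. By (23) and (24), $V\in\mathcal D_{2\theta+1}=\mathcal D_{4\alpha-1}$. This proves sufficiency in (c).

Now let $\sigma$ be Lipschitz. Away from the origin, $F_0=u_0\cdot\nabla u_0+\nabla p_0$ with $p_0=\mathcal R_i\mathcal R_j(u_{0,i}u_{0,j})$. Because $\operatorname{div}u_0=0$,
$$-\Delta p_0=\partial_iu_{0,j}\,\partial_ju_{0,i}\in L^\infty_{\rm loc}(\mathbb R^3\setminus\{0\}).$$
So $p_0$ is $C^1$ there, and $F_0$ is locally bounded there. This completes the proof of (a).

In this case $Q$ and $U_0\otimes V+V\otimes U$ both lie in $\mathcal D_{6\alpha-2}$, and $6\alpha-2\le4$. So (22) and Lemma 7 prove (b).

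**Step 5: necessity.** By Step 1, $(u\otimes u)(s)\to u_0\otimes u_0$ in $L^1+L^{p/2}$. Hence, as $t\to0$,
$$\frac{v(t)}t=-\frac1t\int_0^tK_{t-s}*(u\otimes u)(s)\,ds\longrightarrow-F_0$$
in distributions. On the other hand,
$$\frac{v(x,t)}t=|x|^{1-4\alpha}\,|y|^{4\alpha-1}V(y),\qquad y=x/t^{1/2\alpha}.$$
If $V=O(|y|^{1-4\alpha})$, then $F_0$ is therefore locally bounded away from the origin. If $V=o(|y|^{1-4\alpha})$, then $F_0$ vanishes there. This proves (c). ∎
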